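\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title{Instantons on $S^{4}$ and $\overline{\mathbf{CP}}^{2}$, charge
cancellation, and rank stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}^{2}}
\newcommand{\BL}{\widetilde{\mathbf{CP}}^{2}}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^{2}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
Bryan and Sanders showed that the moduli space of based $SU(n)$,
$Sp(n/2)$, or $SO(n)$ instantons of fixed charge on $S^{4}$ or $\cpbar$
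becomes a classifying space as $n\to\infty$. We give a short proof that
treats the six cases together and uses no classification of bundles by
monads or matrices. Bases for the cohomology of a framed holomorphic bundle
give an extension of charge zero, which has to be trivial. The required
homotopy comes from rotating this extension from one summand of a direct
sum to the other.
\end{abstract}

\maketitle
\markboth{Charge cancellation and rank stabilization}
{Charge cancellation and rank stabilization}

\section{Introduction}

Let $X$ be $S^{4}$ or $\cpbar$ with its standard metric, and let $G_{n}$ be
one of $SU(n)$, $Sp(n/2)$, and $SO(n)$. Write $\M_{k}^{G_{n}}(X)$ for the
moduli space of based $G_{n}$-instantons whose associated rank $n$ complex
bundle has $c_{2}=k$. Taubes \cite{Taubes} determined the homotopy type of
these spaces in the limit $k\to\infty$. One can instead fix the charge $k$
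and increase $n$ by adding trivial connections. For the resulting direct
limit $\M_{k}^{G}(X)$, Bryan and Sanders \cite{BS} proved
\begin{equation}\label{eq:main}
\begin{aligned}
\M_{k}^{G}(S^{4})&\simeq
\begin{cases}
BU(k)&G=SU,\\ BO(k)&G=Sp,\\ BSp(k/2)&G=SO,
\end{cases}\\
\M_{k}^{G}(\cpbar)&\simeq
\begin{cases}
BU(k)\times BU(k)&G=SU,\\ BU(k)&G=Sp,\ SO.
\end{cases}
\end{aligned}
\end{equation}
The purpose of this paper is to give a simpler proof, including the
identification of the universal bundles.

The equivalences for $S^{4}$ go back to Kirwan \cite{Kirwan}, Sanders
\cite{Sanders}, and Norbury and Sanders \cite{NS} (see also \cite{Tian}),
and the unitary case on $\cpbar$ to \cite{BS0}. The proofs known to us pass
through a description of the moduli space by matrices. So do the later
stabilization theorems of Santos for completed moduli spaces \cite{Santos2}
and of Bryan and Vakil for maps to isotropic Grassmannians \cite{BV}. The
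final homotopy in \cite{BS} is brief, and the work lies in obtaining the
matrices. It takes the monad classifications and normal forms of Donaldson
\cite{Don} and King \cite{King}, a cohomological formula and a duality
identity for each matrix, and four further monads for $Sp$ and $SO$.

We need none of these. As in \cite{BS}, we regard instantons as holomorphic
bundles on the plane or its blow-up, framed along a line. After that we use
only Riemann--Roch, Serre duality, and Hodge theory. The idea is as follows.
Suitable bases of cohomology, which we call a \emph{marking}, allow us to
extend a bundle $\E$ by a fixed sum of line bundles $N$ and by its dual, in
a way that cancels the charge. The result $\V(\E)$ is trivial. Given a
second marked bundle $\E_{0}$, we can attach $N$ and $N^{*}$ to either
summand of $\E\oplus\E_{0}$, and we can rotate between the two choices.
This gives a path
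\[
\E\oplus(\text{trivial})=\E\oplus\V(\E_{0})
\quad\text{to}\quad
\V(\E)\oplus\E_{0}=(\text{trivial})\oplus\E_{0}
\]
that depends continuously on the marked bundle $\E$.

The ingredients have precedents. The extension $\V(\E)$ is Horrocks' device
of killing $H^{1}$, from which monads arose \cite{Horrocks,BH}, and $N$ is
the first term of the monads of Donaldson and King. The rotation is the one
that compares two embeddings of a vector bundle in trivial bundles. The
plan of contracting a principal bundle toward one symmetric instanton is
from \cite{BS0,BS}. On $\cpbar$, Santos \cite{Santos1} identified that
instanton as a sum of line bundles and computed the action of its
symmetries on the index bundles. Our contribution is the observation that
the homotopy can be made directly from extensions, with no parametrization
of the moduli space.

Section \ref{sec:main} states the theorem and recalls the passage to
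holomorphic bundles. We construct the extensions in Section
\ref{sec:ext} and prove the theorem in Section \ref{sec:proof}.

\section{The main result and the pullback map}\label{sec:main}

\subsection{Statement of the theorem}

If $X=S^{4}$, let $Y=\CP$, let $H$ be a line, and put $F=H$. If $X=\cpbar$,
let $Y=\BL$ be the blow-up at a point off $H$, with exceptional curve $E$,
and put $F=H-E$. In both cases $H\cdot H=H\cdot F=1$ and the canonical
class is $K=-2H-F$. On the blow-up $F\cdot F=0$. Fix a section $h$ of
$\OO(H)$ defining $H$, and an isomorphism $H^{2}(\OO(K))\cong\C$. Put
$\epsilon=1$ if $G=SO$ and $\epsilon=-1$ otherwise.

A \emph{framed bundle} is a holomorphic bundle $\E$ on $Y$ with
$c_{1}(\E)=0$, together with an isomorphism $\tau:\E|_{H}\to\OO_{H}^{n}$.
If $G\neq SU$, it also carries a nondegenerate holomorphic bilinear form
$\phi$, with $\phi(e',e)=\epsilon\phi(e,e')$, which $\tau$ takes to the
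standard form on $\C^{n}$. We choose the standard forms compatibly with
direct sums, and we write $\phi e$ for $\phi(e,\cdot)\in\E^{*}$. The
\emph{charge} is $c_{2}(\E)$. As recalled in \S\ref{subsec:moduli}, the
space $\M^{n}=\M_{k}^{G_{n}}(X)$ is the moduli space of framed bundles of
rank $n$ and charge $k$.

The following standard facts are proved in \S\ref{subsec:prelim}.

\begin{lem}\label{lem:coh}
Let $\E$ be a framed bundle of charge $k$, and let $(D,D')$ be $(H,F)$ or
$(F,H)$.
\begin{enumerate}
\item $H^{0}(\E(-D))=H^{2}(\E(-D))=0$ and $\dim H^{1}(\E(-D))=k$.
\item The map $h:H^{1}(\E(-D-H))\to H^{1}(\E(-D))$ is bijective, and
$\langle v,u\rangle=v\cup h^{-1}u$ is a perfect pairing
\[
H^{1}(\E^{*}(-D'))\times H^{1}(\E(-D))\to H^{2}(\OO(K))=\C .
\]
If $G\neq SU$, then
$\langle\phi u',u\rangle=-\epsilon\langle\phi u,u'\rangle$.
\item If $k=0$, then $\E$ is isomorphic to $\OO^{n}$ with its standard
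framing and form.
\end{enumerate}
\end{lem}

By (2), the charge is even when $(X,G)=(S^{4},SO)$. Fix $k\geq1$, even in
that case. For $X=S^{4}$, let $Q$ be the standard $k\times k$ symplectic
matrix if $G=SO$ and the identity matrix otherwise.

A \emph{marking} of $\E\in\M^{n}$ is a basis $u_{1},\dots,u_{k}$ of
$H^{1}(\E(-H))$ and a basis $v_{1},\dots,v_{k}$ of $H^{1}(\E^{*}(-H))$ such
that
\[
v_{i}=\phi u_{i}\ \text{ if }G\neq SU,\qquad
\langle v_{i},u_{j}\rangle=Q_{ij}\ \text{ if }X=S^{4}.
\]
Markings exist by Lemma \ref{lem:coh}. They form a principal bundle
$\PP^{n}\to\M^{n}$ whose group $\Gamma$ consists of the pairs
$(g,g')\in Gl_{k}(\C)\times Gl_{k}(\C)$ with $g'=g$ if $G\neq SU$, and with
$(g')^{T}Qg=Q$ if $X=S^{4}$. Thus $\Gamma$ is the complexification of the
compact group in this table:
\[
\begin{array}{c|ccc}
 &SU&Sp&SO\\ \hline
S^{4}&U(k)&O(k)&Sp(k/2)\\
\cpbar&U(k)\times U(k)&U(k)&U(k)
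\end{array}
\]
Since $H^{1}(\OO(-H))=0$, adding a trivial summand does not change the set
of markings. So the inclusions of the $\M^{n}$ lift to the $\PP^{n}$.

\begin{thm}[Rank stabilization]\label{thm:main}
The inclusion $\PP^{n}\to\PP^{n+6k}$ is null-homotopic. The direct limit
$\PP^{\infty}$ is contractible, and the classifying map
$\M_{k}^{G}(X)\to B\Gamma$ is a homotopy equivalence. In particular, all
the equivalences \eqref{eq:main} hold.
\end{thm}

\begin{rem}
For $(\cpbar,SU)$, Lemma \ref{lem:coh}(2) turns a marking into bases of
$H^{1}(\E(-H))$ and $H^{1}(\E(-H+E))$. In the other cases it is a basis of
$H^{1}(\E(-H))$, adapted to the form when $\Gamma$ is orthogonal or
symplectic. So $\PP^{n}$ is the frame bundle that is described by matrices
in \cite{BS} and called $A_{k}^{G_{n}}(X)$ there, and we recover the whole
of their rank stabilization theorem. Odd $k$ is allowed for $(\cpbar,SO)$.
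\end{rem}

\subsection{The pullback map}

Bryan and Sanders derive equivalences of Bott periodicity from Taubes'
theorem by comparing the two manifolds. The comparison they use also
follows without matrices.

\begin{cor}
Let $j:\M_{k}^{G}(S^{4})\to\M_{k}^{G}(\cpbar)$ be pullback of framed
bundles along the blow-down $\pi:\BL\to\CP$. Under Theorem \ref{thm:main},
$j$ corresponds to the inclusion of the groups $\Gamma$. Its homotopy fiber
is $U(k)$, $U(k)/O(k)$, or $U(k)/Sp(k/2)$, for $G=SU$, $Sp$, or $SO$
respectively.
\end{cor}

\begin{proof}
Since $R\pi_{*}\OO=\OO$, pullback preserves $H^{1}(\E(-H))$ and
$H^{1}(\E^{*}(-H))$. It therefore takes markings to markings, and this
lifts $j$ to an equivariant map of principal bundles.
\end{proof}

\subsection{The holomorphic moduli spaces}\label{subsec:moduli}

Let $p:Y\to X$ be the standard map collapsing $H$ to the base point. The
pullback of a based instanton by $p$ is a holomorphic bundle framed on $H$.

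\begin{thm}[Donaldson \cite{Don}, King \cite{King}]\label{thm:DK}
For $G=SU$, pullback by $p$ is an isomorphism from $\M_{k}^{SU(n)}(X)$ to
the moduli space of framed bundles of rank $n$ and charge $k$.
\end{thm}

The original proofs used monads, but Buchdahl \cite{Buchdahl} gave a direct
analytic proof (see also \cite{Matuschke}). We use the usual properties of
these moduli spaces: $\M^{n}$ is a smooth manifold with a smooth universal
family, and every smooth family of framed bundles defines a continuous map
to $\M^{n}$ (see \cite{DK,Lubke}). A smooth family over a manifold $S$ is a
smooth bundle on $S\times Y$ whose $\dbar$-operators along $Y$, framings,
and forms depend smoothly on $s\in S$.

The other groups follow by the usual uniqueness argument. Identify $\C^{n}$
with its dual by the standard form. Dualizing is then an involution on each
side of Theorem \ref{thm:DK}, and it commutes with pullback. A based
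instanton is fixed exactly when the standard form extends to a parallel
form, that is, when it is a $G_{n}$-instanton. A framed bundle is fixed
exactly when the standard form extends from $H$ to an isomorphism
$\phi:\E\to\E^{*}$. This extension is unique because
$H^{0}(\E^{*}\otimes\E^{*}(-H))=0$ by Lemma \ref{lem:coh}(1), and so it has
the symmetry of the standard form. Thus the two moduli spaces for $G_{n}$
are the same fixed submanifold. The universal family restricts to it, and
its form varies smoothly because it is given by parallel transport.

Similarly, $\M^{n}$ is a closed submanifold of $\M^{n+m}$. Indeed, change
of framing by $1_{n}\oplus(-1_{m})$ is an involution whose fixed points are
direct sums. By Lemma \ref{lem:coh}(3), $\M^{n}$ is the union of the fixed
components on which the second summand has charge zero.

Finally, we use Hodge theory with parameters \cite[Chapter 7]{Kodaira}:
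cohomology groups of constant dimension in a smooth family form a smooth
vector bundle, and the harmonic representatives of a smooth section vary
smoothly. In particular, $\PP^{n}\to\M^{n}$ is a smooth principal bundle.

\section{Construction of the extensions}\label{sec:ext}

\subsection{Preliminaries}\label{subsec:prelim}

If $\E|_{H}$ is trivial and $L$ is a divisor, then
\begin{equation}\label{eq:vanish}
H^{0}(\E(L))=0\quad\text{whenever }L\cdot H<0.
\end{equation}
Indeed, a section vanishing to order exactly $m\geq0$ along $H$ would give
a nonzero section of $\OO_{H}(L\cdot H-m)^{n}$.

\begin{proof}[Proof of Lemma \ref{lem:coh}]
(1) The vanishing follows from \eqref{eq:vanish} and Serre duality. Since
$D\cdot(D+K)=-2$, Riemann--Roch gives $\chi(\OO(-D))=0$ and
$\chi(\E(-D))=-k$.

(2) The map $h$ is bijective because $\E(-D)|_{H}\cong\OO_{H}(-1)^{n}$ has
no cohomology. The pairing is then Serre duality. Writing it as
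$h(h^{-1}v\cup h^{-1}u)$ shows the symmetry, since classes of degree one
anticommute.

(3) By (1), $H^{1}(\E(-H))=0$, so the frame on $H$ extends to $n$ global
sections. Their determinant is a section of $\det\E\cong\OO$, and their
pairings under $\phi$ are holomorphic functions. All of these are constant,
so the sections form a standard frame everywhere.
\end{proof}

Fix identifications of $\OO(H)|_{H}$ and $\OO(F)|_{H}$ with $\OO_{H}(1)$.
The sequence
\[
0\to\OO(K)\xrightarrow{h}\OO(-H-F)\to\OO_{H}(-2)\to0
\]
has a connecting map $\delta:H^{1}(\OO_{H}(-2))\to H^{2}(\OO(K))=\C$. It is
an isomorphism, since its source is one-dimensional and
$H^{2}(\OO(-H-F))=H^{0}(\OO(-H))^{*}=0$. We identify $H^{1}(\OO_{H}(-2))$
with $\C$ by $-\delta$. The Dolbeault description of $\delta$ then says,
for smooth forms $\omega\in\Omega^{0,1}(\OO(-H-F))$ and
$\beta\in\Omega^{0,2}(\OO(K))$, that
\begin{equation}\label{eq:residue}
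\dbar\omega+h\beta=0\quad\Longrightarrow\quad[\omega|_{H}]=[\beta].
\end{equation}

\subsection{Cancelling the charge}

Define a bundle $N=\bigoplus_{i=1}^{r}\OO(-D_{i})$ and a set $\Lambda$ of
$r\times r$ matrices by
\[
\begin{array}{llll}
X=S^{4}:&r=k,&N=\OO(-H)^{k},&\Lambda=\{Q\},\\[4pt]
X=\cpbar:&r=2k,&N=\OO(-H)^{k}\oplus\OO(-F)^{k},&
\Lambda=\left\{\begin{pmatrix}*&1_{k}\\-\epsilon1_{k}&0\end{pmatrix}\right\},
\end{array}
\]
where $*$ is arbitrary. In both cases $\sum D_{i}^{2}=k$, and $\Lambda$ is
a \emph{convex} set of \emph{invertible} matrices.

Let $\E$ be a framed bundle of any charge. \emph{Cancelling data} on $\E$
consist of a row $\xi$, a column $\eta$, and an $r\times r$ matrix $\omega$,
with entries
\[
\xi_{j}\in\Omega^{0,1}(\E(-D_{j})),\quad
\eta_{i}\in\Omega^{0,1}(\E^{*}(-D_{i})),\quad
\omega_{ij}\in\Omega^{0,1}(\OO(-D_{i}-D_{j})),
\]
such that
\begin{itemize}
\item[(a)] $\dbar\xi=0$, $\dbar\eta=0$, and $\dbar\omega+\eta\wedge\xi=0$;
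\item[(b)] $\xi|_{H}=0$, $\eta|_{H}=0$, and $[\omega|_{H}]\in\Lambda$;
\item[(c)] if $G\neq SU$, then $\eta_{i}=\phi\xi_{i}$ and
$\omega^{T}=-\epsilon\omega$.
\end{itemize}
Condition (a) says that the operator
\[
\dbar+\alpha,\qquad
\alpha=\begin{pmatrix}0&\eta&\omega\\0&0&\xi\\0&0&0\end{pmatrix},
\]
on the smooth bundle $N\oplus\E\oplus N^{*}$ has square zero. Let $\V(\E)$
be the holomorphic bundle it defines.

\begin{lem}\label{lem:cancel}
The bundle $\V(\E)$ has $c_{1}=0$ and $c_{2}=c_{2}(\E)-k$. Its restriction
to $H$ is $\E|_{H}\oplus T_{\omega}$, where $T_{\omega}$ is a trivial
bundle of rank $2r$ depending only on $\omega$. If $G\neq SU$, then the
orthogonal sum of $\phi$ and a fixed form on $N\oplus N^{*}$ is a
holomorphic form on $\V(\E)$ of the same type as $\phi$. Thus a framing of
$T_{\omega}$ makes $\V(\E)$ a framed bundle.
\end{lem}

\begin{proof}
The Chern classes follow from $c(\OO(D)\oplus\OO(-D))=1-D^{2}$. The
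splitting on $H$ follows from (b), with $T_{\omega}$ the extension
\[
0\to\OO_{H}(-1)^{r}\to T_{\omega}\to\OO_{H}(1)^{r}\to0
\]
defined by $\omega|_{H}$. After twisting by $\OO_{H}(-1)$, its connecting
map is the invertible matrix $[\omega|_{H}]$. Hence
$H^{0}(T_{\omega}(-1))=0$. So $T_{\omega}$ has degree zero and no positive
summand, and is therefore trivial.

If $G\neq SU$, define, for $z=(a,e,b)$ and $z'=(a',e',b')$,
\[
\Phi(z,z')=\phi(e,e')-b\cdot a'-\epsilon\,b'\cdot a .
\]
This form is nondegenerate and has the symmetry of $\phi$. It is
holomorphic because $\Phi(\alpha z,z')+\Phi(z,\alpha z')$ equals
\[
\bigl(\phi(\xi b,e')-b\cdot\eta e'\bigr)
+\bigl(\phi(e,\xi b')-\epsilon\,b'\cdot\eta e\bigr)
-b\cdot(\omega+\epsilon\omega^{T})b',
\]
and each of the three terms vanishes by (c).
\end{proof}

\subsection{Cancelling data from markings}

\begin{lem}\label{lem:exist}
A smooth family of marked framed bundles of charge $k$ admits a smooth
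family of cancelling data.
\end{lem}

\begin{proof}
The marking gives classes $u_{i}\in H^{1}(\E(-D_{i}))$ and
$v_{i}\in H^{1}(\E^{*}(-D_{i}))$ for $i\leq k$. On the blow-up, define the
remaining ones as dual bases:
\[
\langle v_{i},u_{k+j}\rangle=\delta_{ij},\qquad
\langle v_{k+i},u_{j}\rangle=-\epsilon\delta_{ij}\qquad(1\leq i,j\leq k).
\]
If $G\neq SU$, then $v_{i}=\phi u_{i}$ for all $i$, by Lemma
\ref{lem:coh}(2).

Choose Hermitian metrics on $Y$ and on the bundles. Let $\xi_{j}$ be $h$
times the harmonic representative of $h^{-1}u_{j}$. Obtain $\eta_{i}$ from
$v_{i}$ in the same way if $G=SU$, and put $\eta_{i}=\phi\xi_{i}$
otherwise. These forms are closed and divisible by $h$.

By \eqref{eq:vanish} and Serre duality, $H^{2}(\OO(-D_{i}-D_{j}))=0$. So we
can solve
\[
\dbar\omega_{ij}=-\eta_{i}\wedge\xi_{j}
\]
by applying $\dbar^{*}\Delta^{-1}$ to the right side, where $\Delta$ is the
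Dolbeault Laplacian. On the blow-up we also have
$H^{2}(\OO(-2F-H))=H^{0}(\OO(-E))^{*}=0$. For $i,j>k$ we therefore divide
the right side by $h$, solve in the same way, and multiply by $h$. Then
$\omega_{ij}|_{H}=0$ for these indices.

The solution operators are fixed continuous linear maps, and we use the
same one for $(i,j)$ and $(j,i)$. So $\omega$ varies smoothly, and if
$G\neq SU$ it inherits the symmetry
$\phi(\xi_{j}\wedge\xi_{i})=-\epsilon\phi(\xi_{i}\wedge\xi_{j})$. This
gives (a) and (c). Whenever $D_{i}+D_{j}=H+F$, formula \eqref{eq:residue}
gives $[\omega_{ij}|_{H}]=\langle v_{i},u_{j}\rangle$. Hence
$[\omega|_{H}]\in\Lambda$, which gives (b).
\end{proof}

\section{Proof of the stabilization theorem}\label{sec:proof}

We will deform $\PP^{n}$ into a single fiber. We first find a fiber that
can be contracted.

\begin{lem}\label{lem:model}
There is a framed bundle $\E_{0}\in\M^{2k}$ such that the inclusion into
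$\PP^{4k}$ of the fiber over $\E_{0}\oplus\OO^{2k}$ is null-homotopic.
\end{lem}

\begin{proof}
We first construct $\E_{0}$ with a marking $m_{0}$ and an action $\rho$ of
$\Gamma$ such that $\rho(\gamma)m_{0}=m_{0}\gamma$. The action preserves
$\phi$ but not the framing.

On the plane, let $\mathcal{I}$ be the bundle of the standard $SU(2)$
instanton of charge one, and let $\psi$ be its symplectic form. Choose
$w\in H^{1}(\mathcal{I}(-H))$ with $\langle\psi w,w\rangle=1$. Put
$\E_{0}=\C^{k}\otimes\mathcal{I}$, with $\phi=Q\otimes\psi$ if $G\neq SU$.
Take $\rho(g,g')=g\otimes1$ and the marking determined by
$u_{i}=e_{i}\otimes w$.

On the blow-up, put
\[
\E_{0}=\bigl(\C^{k}\otimes\OO(-E)\bigr)\oplus
\bigl((\C^{k})^{*}\otimes\OO(E)\bigr),
\]
with $\phi((a,b),(a',b'))=b'(a)+\epsilon b(a')$ if $G\neq SU$. Its charge
is $-kE^{2}=k$. By Lemma \ref{lem:coh}(1), $H^{1}(\OO(E-H))=0$, and hence
$H^{1}(\OO(-E-H))$ is a line $\C w$. So $H^{1}(\E_{0}(-H))$ and
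$H^{1}(\E_{0}^{*}(-H))$ are both $\C^{k}\otimes w$. Take
$u_{i}=v_{i}=e_{i}\otimes w$ and $\rho(g,g')=g\oplus((g')^{-1})^{T}$.

In either case choose a framing $\tau_{0}$. On $H$ we have
$\tau_{0}\rho(\gamma)=\lambda(\gamma)\tau_{0}$ for a constant matrix
$\lambda(\gamma)$, and $\rho(\gamma)$ is an isomorphism
\[
(\E_{0},\lambda(\gamma)\tau_{0},m_{0})\cong(\E_{0},\tau_{0},m_{0}\gamma).
\]
The inclusion of the fiber is therefore the map
\[
\gamma\mapsto\bigl(\E_{0}\oplus\OO^{2k},\
(\lambda(\gamma)\oplus1)(\tau_{0}\oplus1),\ m_{0}\bigr).
\]
Rotations in the second factor of $\C^{4k}=\C^{2k}\otimes\C^{2}$ preserve
the standard form. Conjugating by them deforms $\lambda(\gamma)\oplus1$ to
$1\oplus\lambda(\gamma)$. The resulting map is constant, because
$1\oplus\lambda(\gamma)$ comes from an automorphism of $\OO^{2k}$, which
does not change the marking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
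Let $(\E_{s},\tau_{s})$, $s\in\PP^{n}$, be the universal marked family. By
Lemma \ref{lem:exist}, choose cancelling data
$(\xi_{s},\eta_{s},\omega_{s})$ on it, and $(\xi_{0},\eta_{0},\omega_{0})$
on $\E_{0}$. For $0\leq t\leq\pi/2$ put
\[
\xi=\begin{pmatrix}\sin t\;\xi_{s}\\ \cos t\;\xi_{0}\end{pmatrix},\qquad
\eta=\begin{pmatrix}\sin t\;\eta_{s}&\cos t\;\eta_{0}\end{pmatrix},\qquad
\omega=\sin^{2}t\;\omega_{s}+\cos^{2}t\;\omega_{0}.
\]
These are cancelling data on $\E_{s}\oplus\E_{0}$. Conditions (a) and (c)
are immediate, and (b) holds because $\Lambda$ is convex. By Lemma
\ref{lem:cancel} they define a smooth family $\V_{s,t}$ of bundles of rank
$n'=n+2k+2r$ and charge $2k-k=k$.

The spaces $H^{0}(T_{\omega})$ form a vector bundle over
$\PP^{n}\times[0,\pi/2]$, with a nondegenerate form if $G\neq SU$. At $t=0$
it is constant, since $\omega=\omega_{0}$. By homotopy invariance of
bundles it is trivial, together with its form. So the $T_{\omega}$ have
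smoothly varying framings $\sigma_{s,t}$. Framing $\V_{s,t}$ by
$\tau_{s}\oplus\tau_{0}\oplus\sigma_{s,t}$ gives a homotopy
$\PP^{n}\times[0,\pi/2]\to\M^{n'}$.

The framed bundles $\V(\E_{0})$ and $\V(\E_{s})$ have charge zero. By Lemma
\ref{lem:coh}(3), the two ends of the homotopy are, as framed bundles,
\begin{align*}
\V_{s,0}&=\E_{s}\oplus\V(\E_{0})\cong\E_{s}\oplus\OO^{2k+2r},\\
\V_{s,\pi/2}&=\V(\E_{s})\oplus\E_{0}\cong\OO^{n}\oplus\E_{0}\oplus\OO^{2r}.
\end{align*}
The first is the projection of the inclusion $\PP^{n}\to\PP^{n'}$, and the
second does not depend on $s$. Lifting the homotopy deforms the inclusion
into the fiber over $\OO^{n}\oplus\E_{0}\oplus\OO^{2r}$. Since $r\geq k$,
this fiber contracts in $\PP^{n'}$, by Lemma \ref{lem:model} with trivial
summands added. As $n'\leq n+6k$, the first assertion follows.

The $\M^{n}$ and the $\PP^{n}$ are sequences of manifolds and closed
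embeddings. So their direct limits have the homotopy type of CW complexes,
homotopy groups commute with the limits, and the classifying maps
$\M^{n}\to B\Gamma$ can be chosen compatibly. By the first assertion
$\PP^{\infty}$ is weakly contractible. The limit of the homotopy sequences
of $\Gamma\to\PP^{n}\to\M^{n}$ then shows that $\M_{k}^{G}(X)\to B\Gamma$
is a weak equivalence. Whitehead's theorem gives the second assertion.
Finally, $\Gamma$ deformation retracts onto its maximal compact subgroup,
which gives \eqref{eq:main}.
\end{proof}

\end{document}
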